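\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bL}{\mathbf L}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bS}{\mathbf S}
\newcommand{\sH}{\mathsf H}
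\newcommand{\sd}{\mathsf d}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tm}{^{\otimes m}}
\newcommand{\Ts}{T_{\rm ss}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Hydrodynamics and fluctuations of a forced chain]{Hydrodynamic limit, local equilibrium and fluctuations in a periodically forced, thermostatted chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a pinned harmonic chain of $n+1$ particles with random velocity flips, coupled to a Langevin bath at one end and driven by a periodic force at the other. Komorowski, Lebowitz and Olla showed, under an entropy bound on the initial law, that the expected energy profile converges to a solution of the heat equation. We prove that the random profile itself converges, assuming nothing beyond the convergence of the initial profile. For every initial configuration with energy $O(n)$ the error is $O(n^{-1/2})$, uniformly in time, and this rate is optimal. At each positive macroscopic time the chain is in local Gibbs equilibrium. The rescaled error converges to a Gaussian process, in which the work of the force appears as a boundary noise. We also find the fluctuations of the periodic stationary state, which have long range correlations.
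\end{abstract}

\maketitle

\section{Introduction}

A microscopic derivation of the heat equation should show that a typical trajectory, and not only the average over trajectories, follows the macroscopic law. For oscillator chains with an energy conserving noise the obstacle is the control of large energies. The conservation law and the entropy control the mean of the local energies, whereas the fluctuations of the profile involve their squares.

We consider this problem for the model of Komorowski, Lebowitz and Olla \cite{KLO1,KLO2}. It is a pinned harmonic chain whose velocities are flipped at random times. A periodic force does work on the last particle, and the first particle passes the resulting heat to a thermostat. The periodic stationary state was studied in \cite{KLO1}. In \cite{KLO2} the \emph{expected} energy profile was shown to converge, in the diffusive scaling, to the solution of a heat equation with mixed boundary conditions, provided that the initial entropy is $O(n)$.

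Laws of large numbers have been obtained for closed chains. For unpinned chains see \cite{Ber,Sim}. For the pinned chain on a ring, Komorowski, Olla and Simon \cite{KOS} recently proved convergence in probability of the time integrated profile, under a fourth moment condition on the initial data. The thermalization of the second moments was analyzed in \cite{Luk}. The Gaussian fluctuations of a chain between two thermostats were predicted in \cite{BKLL}, on the basis of local equilibrium and of macroscopic fluctuation theory.

Here we prove the law of large numbers for the forced, thermostatted chain, at each fixed time and with no entropy or moment condition. The initial energy may sit on one particle, or in one normal mode. We obtain the optimal rate, local equilibrium without averaging in space or time, and the central limit theorem, both for the evolution and for the stationary state. We know of no earlier proof of the last two properties for this chain out of equilibrium.

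The main new estimate is that every $L^m$ norm of a matrix element of the random propagator decays like $t^{-1/4}$, up to times of order $n^2$. To prove it we regard the flips as reflections of the phase space. Combined with the Hamiltonian flow, they control all local rotations. This compares our degenerate dynamics with a rotation noise of the kind used in \cite{BO,GKR}. We can then use Nash's argument \cite{Nash} (see \cite{BDMMS} for its use with degenerate dissipation) and the usual path bounds for Dirichlet forms \cite{KL}. The other ingredient is an exact fluctuation-dissipation relation, valid up to the boundary. It uses the stochastic matrix that appears in \cite{BLL,KLO1,KLO2}.

\subsection{Structure of the article}
Section \ref{s:model} describes the model and states the results. The moment bounds are in Section \ref{s:mom} and the fluctuation-dissipation relation is in Section \ref{s:fd}. The hydrodynamic limit is proved in Section \ref{s:hl}, local equilibrium in Section \ref{s:le}, and the results on fluctuations in Section \ref{s:fl}. Appendices \ref{a:lap} and \ref{a:mean} collect facts about the laplacian and the averaged dynamics. Appendices \ref{a:nash} and \ref{a:fd} prove the two technical propositions.

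\section{Description of the model}\label{s:model}

The particles are labelled by $x=0,\dots,n$. With $q_{-1}:=q_0$ and $q_{n+1}:=q_n$, put $\Delta q_x=q_{x+1}+q_{x-1}-2q_x$ and
\[
\cE_x=\tfrac12\big(p_x^2+(q_x-q_{x-1})^2+\om_0^2q_x^2\big),\qquad \cH_n=\sum_{x=0}^n\cE_x .
\]
The dynamics is given by $\dot q_x=p_x$ and
\begin{equation}\label{dyn}
\begin{aligned}
\dd p_x&=\big(\Delta q_x-\om_0^2q_x+\delta_{x,n}\cF_n(t)\big)\dd t-2p_x(t-)\,\dd N_x(t),\qquad 1\le x\le n,\\
\dd p_0&=\big(\Delta q_0-\om_0^2q_0-2\ga p_0\big)\dd t+\sqrt{4\ga T_-}\,\dd{\rm w}(t).
\end{aligned}
\end{equation}
The $N_x$ are Poisson processes of rate $\ga$ and ${\rm w}$ is a Wiener process. They are independent of each other and of the initial data. The force is $\cF_n(t)=n^{-1/2}\cF(t/\theta)$. We assume only that $\om_0,\ga,\theta>0$, that $T_-\ge0$, and that $\cF$ is $1$-periodic and integrable over a period.

Let $K=\om_0^2-\Delta$, $\Omega=K^{1/2}$ and $r=\Omega q$. We write a configuration as $z=(r,p)\in\cV:=\R^{2n+2}$, so that the Euclidean norm satisfies $|z|^2=2\cH_n$. The vectors $e_x=(0,\delta_x)$ and $e_x'=(\delta_x,0)$ form an orthonormal basis. Let $\Pi_x$ be the orthogonal projection on $e_x$, and
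\[
\Pi=\sum_{x=0}^n\Pi_x,\qquad A=\begin{pmatrix}0&\Omega\\-\Omega&0\end{pmatrix},\qquad B=A-2\ga\Pi .
\]
With $\tilde N_x(t)=N_x(t)-\ga t$, equations \eqref{dyn} become
\begin{equation}\label{sde}
\dd z=(Bz+\cF_ne_n)\,\dd t-2\sum_{x\ge1}p_x(t-)e_x\,\dd\tilde N_x+\sqrt{4\ga T_-}\,e_0\,\dd{\rm w}.
\end{equation}
The empirical energy profile and the size of the total energy are
\[
\pi_n(z)=\frac1n\sum_{x=0}^n\cE_x(z)\,\delta_{x/n},\qquad \xi_n(t)=\pi_n(z(n^2t)),\qquad \fh_n(t)=1+\frac{\cH_n(z(n^2t))}n .
\]
We write $\fh=\fh_n(0)$, $\xi_n(t,\vp)=\int\vp\,\dd\xi_n(t)$ and $\vp_x=\vp(x/n)$. Measures on $[0,1]$ converge in the weak topology.

The macroscopic equation is
\begin{equation}\label{heat}
\partial_tT=\kappa\,\partial_u^2T,\qquad T(t,0)=T_-,\qquad \kappa\,\partial_uT(t,1)=W,\qquad T(0)=T_0,
\end{equation}
where $T_0$ is a finite nonnegative measure on $[0,1]$ and, with $\nu_\ell=2\pi\ell/\theta$,
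\begin{gather}
\kappa=\frac1{2\ga\big(2+\om_0^2+\om_0\sqrt{\om_0^2+4}\big)},\notag\\
W=4\ga\sum_{\ell\in\Z}\nu_\ell^2|\hat\cF(\ell)|^2\int_0^1\frac{\cos^2(\pi u/2)\,\dd u}{\big(\om_0^2+4\sin^2(\pi u/2)-\nu_\ell^2\big)^2+4\ga^2\nu_\ell^2}.\label{W}
\end{gather}
In the notation of \cite{KLO2}, $\kappa=D/(4\ga)$ and $W=-J$. For $j\ge1$ let $\psi_j(u)=\sqrt2\sin((j-\frac12)\pi u)$ and $\lambda_j=\kappa\pi^2(j-\frac12)^2$. Let $P_t$ be the heat semigroup with kernel $P_t(u,v)=\sum_je^{-\lambda_jt}\psi_j(u)\psi_j(v)$. By the solution of \eqref{heat} we mean
\[
T(t)=\Ts+P_t(T_0-\Ts),\qquad \Ts(u)=T_-+Wu/\kappa .
\]
We denote by $T_n(t)$ the solution with initial datum $\xi_n(0)$. Errors are measured in the negative Sobolev space $\sH$ with norm $\|\nu\|_\sH^2=\sum_jj^{-8}\nu(\psi_j)^2$. We have not tried to optimize the exponent $8$.

\subsection{Summary of earlier results}
The main theorem of \cite{KLO2} states that $\E\xi_n(0)\to T_0$ implies $\E\xi_n(t)\to T(t)$. It assumes that $T_->0$, that $\cF$ has mean zero and summable Fourier coefficients, and that the initial law has entropy at most $Cn$ relative to the Gibbs measure. The last condition excludes all deterministic initial data.

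The result of \cite{KOS} concerns the ring, without thermostat or force. It assumes that the initial profile converges in $L^1$ of the probability space to a continuous positive function, and that $n^{-3}\sum_k\E|\hat\psi(k)|^4\le C$, where $\hat\psi$ is the discrete Fourier transform of $r+ip$. This excludes, for example, a plane wave. The conclusion is convergence of the profile tested against functions of space and time. Neither result is used below.

\subsection{Statements of the main results}

\subsubsection{Macroscopic energy profile}
The initial data may be random. Our basic hypothesis is
\begin{equation}\label{H}
\xi_n(0)\to T_0\quad\text{in probability}.
\end{equation}

\begin{theorem}\label{t:hl}
\begin{enumerate}
\item[(a)] If \eqref{H} holds, then $\xi_n(t)\to T(t,u)\dd u$ in probability, for every $t>0$.
\item[(b)] If $\E\xi_n(0)\to T_0$, then $\E\xi_n(t)\to T(t,u)\dd u$, for every $t>0$.
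\item[(c)] There exist $C$ and $n_0$ such that, for all $n\ge n_0$, all deterministic initial configurations and all $t\ge0$,
\begin{equation}\label{rate}
\Big(\E\|\xi_n(t)-T_n(t)\|_\sH^2\Big)^{1/2}\le\frac{C\fh}{\sqrt n},\qquad
\|\E\xi_n(t)-T_n(t)\|_\sH\le\frac{C\fh}{n}.
\end{equation}
\end{enumerate}
\end{theorem}

Part (b) is the theorem of \cite{KLO2} with the entropy bound removed.

\subsubsection{Local equilibrium}
To a vector $w\in\cV$ we attach the measure $\rho_n(w)=2n\pi_n(w)$. It has mass $|w|^2$ and describes where the observable $\ip wz$ is located.

\begin{theorem}\label{t:le}
Assume \eqref{H}. Let $t_n\to t>0$, and let $w_n$ be deterministic vectors with $\rho_n(w_n)\to\rho$. Then $\ip{w_n}{z(n^2t_n)}$ converges in law to a centered Gaussian variable of variance $\int T(t,u)\rho(\dd u)$. For deterministic initial data all moments converge as well.
\end{theorem}

\begin{remark}
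Let $x_n/n\to u\in(0,1)$, and let $\ip{w_n}z$ be a fixed finite linear combination of the $q_{x_n+i}$ and $p_{x_n+i}$. By Lemma \ref{l:loc}, $\rho$ is a multiple of $\delta_u$. Hence the configuration seen from $x_n$ converges in law to the infinite volume Gibbs measure at temperature $T(t,u)$. Adding such vectors shows that the limits at distinct points $u$ are independent.
\end{remark}

\subsubsection{Fluctuations}
Let $\cM(t,\vp)$, linear in $\vp$, be the continuous centered Gaussian process with independent increments and
\begin{equation}\label{cov}
\E\cM(t,\vp)^2=\int_0^t\Big(2\kappa\int_0^1T(s,u)^2\vp'(u)^2\dd u+2W\,T(s,1)\vp(1)^2\Big)\dd s .
\end{equation}
The integral is finite because $T(s)$ has locally bounded mass and $T(s,u)\le C(1+s^{-1/2})$.

\begin{theorem}\label{t:fl}
Assume \eqref{H}. For every $t_*>0$ the process $Y_n=\sqrt n\,(\xi_n-T_n)$ converges in law in $C([0,t_*],\sH)$ to the Gaussian process $Y$ defined by
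\[
Y(t,\psi_j)=\int_0^te^{-\lambda_j(t-s)}\,\cM(\dd s,\psi_j),\qquad j\ge1 .
\]
\end{theorem}

The limit is nondegenerate unless $T\equiv0$, so the rate $n^{-1/2}$ in \eqref{rate} cannot be improved. The second term in \eqref{cov} is a white noise in the flux entering at $u=1$. It is caused by the periodic force, although the force is deterministic.

\begin{theorem}\label{t:st}
For $n\ge n_0$ there is a unique law with finite mean energy that is invariant under the evolution over one period. Under this law $\pi_n\to\Ts$ in probability, and the convergence in law in Theorem \ref{t:le} holds with $\Ts$ in place of $T(t)$. Moreover, $\sqrt n(\pi_n-\Ts)$ converges in law in $\sH$ to the centered Gaussian field whose variance, for $\vp$ in the span of the $\psi_j$, is
\begin{equation}\label{stcov}
\int_0^1\Ts(u)^2\vp(u)^2\dd u+\Big(\frac W\kappa\Big)^2\int_0^1\!\!\int_0^1\min(u,v)\,\vp(u)\vp(v)\,\dd u\,\dd v .
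\end{equation}
\end{theorem}

Existence and uniqueness are known from \cite{KLO1} for the forces considered there. Formula \eqref{stcov} is the analogue, for the present boundary conditions, of the prediction in \cite{BKLL}.

\begin{remark}
Theorems \ref{t:hl}--\ref{t:fl}, with \eqref{rate} on bounded time intervals, also hold on the ring with flips at every site. There $W=0$, the $\psi_j$ are the trigonometric basis, and $P_t$ is the periodic heat semigroup. Three changes are needed. In Lemma \ref{l:loc} the images are periodic, so the boundary errors disappear. In Appendix \ref{a:nash} paths follow the shorter arc. In Appendix \ref{a:fd} one takes $\chi=0$; the term left over has norm $O(n^{-3})$ and joins the remainder in \eqref{dec}. This removes the fourth moment condition of \cite{KOS}.
\end{remark}

\subsubsection*{Conventions}
We write $\|\cdot\|_m$ for the $L^m$ norm of a random variable, $\|\cdot\|$ for the operator norm, and $\fg_m(v)$ for the $m$-th moment of the centered Gaussian law of variance $v$. Constants $C,c>0$ may depend on the parameters, on $m$ and on a time horizon $t_*$, but not on $n$. They depend on $\cF$ only through its $L^1$ norm, so every estimate applies to the process restarted at any fixed time.

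It suffices to prove Theorems \ref{t:hl}(a), \ref{t:le} and \ref{t:fl} for deterministic initial data. Indeed, a limit that holds along every deterministic sequence with $\xi_n(0)\to T_0$ holds uniformly over shrinking neighborhoods of $T_0$, and we can condition on $z(0)$. Unless stated otherwise, $z(0)$ is deterministic from now on.

\section{Energy and moment bounds}\label{s:mom}

\subsection{Decay of the propagator}
Let $U_{t,s}$ be the random propagator of the dynamics with $T_-=0$ and $\cF=0$, and $U_t=U_{t,0}$. It follows the flow of $A-2\ga\Pi_0$ and applies the reflection $R_x=1-2\Pi_x$ at the jumps of $N_x$. Thus $\|U_{t,s}\|\le1$. With $\Theta(r,p)=(r,-p)$, time reversal of the Poisson processes gives
\begin{equation}\label{rev}
U_t^T\overset{\rm law}=\Theta U_t\Theta .
\end{equation}
For $m\ge1$, $\bP_t=\E\,U_t\tm$ is a contraction semigroup on $\cV\tm$ with its Euclidean norm.

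Consider a partition of $\{0,\dots,n\}$ into intervals $I$. Let $\cV_I$ be the span of $e_x,e_x'$ with $x\in I$, let $d_I$ be its dimension, and let $z_I$ be the projection of $z$ on it. Let $O$ act on the $\cV_I$ by independent uniform rotations. Then $\bQ=\E\,O\tm$ is an orthogonal projection. We have $\ip w{Oz}=\sum_I|w_I||z_I|\vartheta_I$, where the $\vartheta_I$ are independent and symmetric, and
\[
\E\vartheta_I^{2j}=\frac{(2j-1)!!}{d_I(d_I+2)\cdots(d_I+2j-2)} .
\]
Expanding the $m$-th power and comparing with Gaussian variables, we get
\begin{equation}\label{haar}
\Big(1+\frac m{\min d_I}\Big)^{-m/2}\fg_m(v)\le\ip{w\tm}{\bQ z\tm}\le\fg_m(v),\qquad v=\sum_I\frac{|w_I|^2|z_I|^2}{d_I}.
\end{equation}
The following inequality is proved in Appendix \ref{a:nash}.

\begin{proposition}\label{p:poin}
If all the intervals have at most $\ell$ sites, then for every symmetric tensor $f\in\cV\tm$
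\[
\int_0^\infty|(1-\bQ)\bP_tf|^2\,\dd t\le C\ell^2|f|^2 .
\]
\end{proposition}

\begin{corollary}\label{c:nash}
For unit vectors $z,w$ and $0\le t\le t_*n^2$,
\begin{equation}\label{nash}
|\bP_tz\tm|+|\bP_t^Tz\tm|\le C(1+t)^{-m/8},\qquad \|\ip w{U_tz}\|_m\le C(1+t)^{-1/4}.
\end{equation}
\end{corollary}

\begin{proof}
The function $y(t)=|\bP_tz\tm|^2$ is nonincreasing and at most $1$. For an integer $1\le\ell\le n$, take a partition into intervals with between $\ell$ and $2\ell$ sites. By \eqref{haar}, $|\bQ a\tm|^2\le C\ell^{-m/2}$ whenever $|a|\le1$. By Jensen's inequality the same bound holds for $|\bQ\bP_sz\tm|^2$. Apply Proposition \ref{p:poin} to $f=\bP_tz\tm$ and average $y$ over $[t,2t]$:
\[
y(2t)\le C_1\ell^2t^{-1}y(t)+C\ell^{-m/2}.
\]
Fix $\delta\in(0,1)$ with $C_1\delta^2\le2^{-1-m/4}$. For $\delta^{-2}\le t\le n^2$ the choice $\ell=\lfloor\delta\sqrt t\rfloor$ gives
\[
(2t)^{m/4}y(2t)\le\tfrac12t^{m/4}y(t)+C .
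\]
Iteration and monotonicity yield $y(t)\le C(1+t)^{-m/4}$ for $t\le t_*n^2$. The bound for $\bP_t^T$ follows from \eqref{rev}. For the last estimate we may take $m$ even, and then $\E\ip w{U_tz}^m=\ip{\bP_{t/2}^Tw\tm}{\bP_{t/2}z\tm}$.
\end{proof}

\subsection{Moments of the forced chain}
By variation of constants, $z(t)=U_tz(0)+z^{\rm th}(t)+z^{\rm f}(t)$, where
\begin{equation}\label{split}
z^{\rm th}(t)=\sqrt{4\ga T_-}\int_0^tU_{t,s}e_0\,\dd{\rm w}(s),\qquad z^{\rm f}(t)=\int_0^t\cF_n(s)U_{t,s}e_n\,\dd s .
\end{equation}
The first integral is a Wiener integral once the Poisson processes are given. Since $\partial_s|U_{t,s}^Tw|^2=4\ga\ip{e_0}{U_{t,s}^Tw}^2$, the variable $\ip w{z^{\rm th}(t)}$ is conditionally a centered Gaussian with variance
\begin{equation}\label{thvar}
T_-\big(|w|^2-|U_t^Tw|^2\big).
\end{equation}

\begin{proposition}\label{p:mom}
Let $m\ge2$, $0<t\le t_*$ and $|w|\le1$. Then
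\begin{gather}
\|\ip w{z^{\rm f}(n^2t)}\|_m^2\le C(\sqrt t+n^{-1}),\label{mf}\\
\|\ip w{z(n^2t)}\|_m^2\le C\fh\,t^{-1/2},\label{mz}\\
\|\fh_n(t)\|_m\le C\fh,\qquad \big\|\sup_{t\le t_*}\fh_n(t)\big\|_2\le Cn^{1/4}\fh .\label{mh}
\end{gather}
If $w_1,\dots,w_n$ satisfy $\sum_x\ip{w_x}a^2\le|a|^2$ for all $a\in\cV$, then
\begin{equation}\label{m4}
\frac1n\sum_x\E\ip{w_x}{z(n^2t)}^4\le C\fh^2t^{-3/4}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\tau=n^2t$ and $w(s)=U_{\tau,\tau-s}^Tw$. This process solves \eqref{sde} with $T_-=0$, $\cF=0$ and $B^T$ in place of $B$, driven by the reversed Poisson processes $N_x'$. Let $\bar z$ solve $\dot{\bar z}=B\bar z+\cF_ne_n$ with $\bar z(0)=0$. By \eqref{semi}, $|\bar z|\le Cn^{-1/2}$ and $|\bar p_x|\le Cn^{-1/2}e^{-c(n-x)}$. Differentiating $\ip{w(s)}{\bar z(\tau-s)}$ gives
\[
\ip w{z^{\rm f}(\tau)}=\ip w{\bar z(\tau)}-2\sum_{x\ge1}\int_0^\tau\bar p_x(\tau-s)\ip{e_x}{w(s-)}\,\dd\tilde N_x'(s).
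\]
Kunita's inequality \cite[Theorem 4.4.23]{App} implies, for predictable $g$,
\[
\Big\|\int_0^\tau g\,\dd\tilde N_x'\Big\|_m^2\le C\int_0^\tau\|g\|_m^2\,\dd s+C\Big(\int_0^\tau\|g\|_m^m\,\dd s\Big)^{2/m}.
\]
By \eqref{nash}, the $x$-th integral therefore has squared norm at most $Cn^{-1}e^{-c(n-x)}(1+\sqrt\tau)$. Summing the norms over $x$ proves \eqref{mf}. Together with \eqref{thvar} and \eqref{nash} this gives \eqref{mz}.

Summing \eqref{thvar} and \eqref{mf} over an orthonormal basis, we find
\begin{equation}\label{src}
\big\|\,|z^{\rm th}(\tau)+z^{\rm f}(\tau)|\,\big\|_m\le C\sqrt n ,
\end{equation}
and the first bound in \eqref{mh} follows. Next,
\[
\dd\cH_n=\big(2\ga(T_--p_0^2)+\cF_np_n\big)\dd s+\sqrt{4\ga T_-}\,p_0\,\dd{\rm w}.
\]
By the Burkholder inequality, the supremum of $\cH_n$ over a time interval of length one has $L^8$ norm at most $Cn\fh$. Adding the eighth moments over $O(n^2)$ such intervals gives the second bound in \eqref{mh}.

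In \eqref{m4} the terms $z^{\rm th}$ and $z^{\rm f}$ contribute $O(1)$. For $a_x=\ip{w_x}{U_\tau z(0)}$ we have $\sum a_x^2\le|z(0)|^2$. Hence, by Cauchy--Schwarz and \eqref{nash} with $m=6$,
\[
\E\sum_xa_x^4\le|z(0)|\Big(\sum_x\E a_x^6\Big)^{1/2}\le C|z(0)|^4n^{1/2}\tau^{-3/4}\le Cn\fh^2t^{-3/4}.\qedhere
\]
\end{proof}

\section{Fluctuation-dissipation relation}\label{s:fd}

For a symmetric operator $\Phi$ on $\cV$ put $\Phi_{xx}=\ip{e_x}{\Phi e_x}$ and
\begin{equation}\label{L}
\cL\Phi=B^T\Phi+\Phi B+4\ga\sum_{x\ge1}\Phi_{xx}\Pi_x .
\end{equation}
Note that $\tr\cL\Phi=-4\ga\Phi_{00}$. By It\^o's formula, the drift of $\frac12\ip z{\Phi z}$ is therefore
\begin{equation}\label{drift}
\tfrac12\ip z{(\cL\Phi)z}-\tfrac12T_-\tr\cL\Phi+\cF_n\ip{\Phi e_n}z .
\end{equation}
A flip at $x$ changes $\frac12\ip z{\Phi z}$ by $-2p_x\ip{\phi_x}z$, where $\phi_x=\Phi e_x-\Phi_{xx}e_x$.

Let $E_\vp$ be the operator that multiplies $r_x$ and $p_x$ by $\vp_x$. By \eqref{comp}, $\frac12\ip z{E_\vp z}$ is close to $\sum\vp_x\cE_x$. In the rest of this section
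\begin{equation}\label{test}
\vp\in C^3[0,1],\qquad\vp(0)=\vp'(1)=0,\qquad\|\vp\|_{C^3}\le1 .
\end{equation}
The next result is proved in Appendix \ref{a:fd}.

\begin{proposition}\label{p:fd}
There is a symmetric operator $\Phi$, linear in $\vp$, such that
\begin{equation}\label{fd}
\cL\Phi=\frac\kappa{n^2}E_{\vp''},\qquad\|\Phi-E_\vp\|\le\frac Cn,\qquad\sum_{x\ge1}|\phi_x-c_x|^2\le\frac C{n^2},
\end{equation}
where $c_x=\frac1{2\ga}\sum_y(\vp_y-\vp_x)\Omega_{yx}e_y'$.
\end{proposition}

To absorb the last term of \eqref{drift} we introduce
\[
\eta(s)=\int_0^\infty\cF_n(s+s')e^{s'B^T}\Phi e_n\,\dd s',\qquad\eta_x=\ip\eta{e_x}.
\]
It satisfies $\dot\eta+B^T\eta=-\cF_n\Phi e_n$. Let $\zeta$ be the bounded periodic function of Appendix \ref{a:mean}. Since $E_\vp e_n=\vp(1)e_n$, \eqref{fd} gives
\begin{equation}\label{eta}
|\eta-n^{-1/2}\vp(1)\zeta|\le Cn^{-3/2}.
\end{equation}

\begin{corollary}\label{c:dec}
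For $t\le t_*$,
\begin{multline}\label{dec}
\xi_n(t,\vp)=\xi_n(0,\vp)+\kappa\int_0^t\xi_n(s,\vp'')\,\dd s+\big(\kappa T_-\vp'(0)+W\vp(1)\big)t\\
+n^{-1/2}\cM_n(t,\vp)+\cR_n(t,\vp),
\end{multline}
where $\cM_n$ is a martingale, linear in $\vp$, and
\begin{equation}\label{decb}
\E\cM_n(t,\vp)^2\le C\fh^2t^{1/4},\qquad\E|\cR_n(t,\vp)|\le\frac{C\fh}n,\qquad\big\|\sup_{t\le t_*}|\cR_n(t,\vp)|\big\|_2\le\frac{C\fh}{n^{3/4}}.
\end{equation}
\end{corollary}

\begin{proof}
Let $X=\frac12\ip z{\Phi z}+\ip\eta z$. By \eqref{sde}, \eqref{drift} and \eqref{fd},
\begin{align*}
\dd X&=\frac\kappa{n^2}\Big(\frac12\ip z{E_{\vp''}z}-T_-\sum_x\vp_x''\Big)\dd s+\cF_n\eta_n\,\dd s+\dd\mathcal N,\\
\dd\mathcal N&=-2\sum_{x\ge1}p_x\big(\ip{\phi_x}z+\eta_x\big)\dd\tilde N_x+\sqrt{4\ga T_-}\big(\ip{\Phi e_0}z+\eta_0\big)\dd{\rm w}.
\end{align*}
Integrate over $[0,n^2t]$, divide by $n$, and put $\cM_n(t,\vp)=n^{-1/2}\mathcal N(n^2t)$. By \eqref{fd}, \eqref{eta} and \eqref{comp}, $X(n^2t)/n$ differs from $\xi_n(t,\vp)$ by at most $C\fh_n(t)/n$. We also have $n^{-1}\sum\vp_x''=-\vp'(0)+O(n^{-1})$. By \eqref{eta} and \eqref{work},
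\[
\frac1n\int_0^{n^2t}\cF_n\eta_n\,\dd s=W\vp(1)t+O(n^{-1}).
\]
Thus \eqref{dec} holds with $|\cR_n(t,\vp)|\le Cn^{-1}\big(\fh+\fh_n(t)+\int_0^t\fh_n(s)\dd s\big)$, and the bounds on $\cR_n$ follow from \eqref{mh}.

The predictable quadratic variation of $\cM_n$ is $\int_0^t\Lambda_n(s)\dd s$, where
\begin{equation}\label{qv}
\Lambda_n(t)=4\ga n\sum_{x\ge1}p_x^2\big(\ip{\phi_x}z+\eta_x\big)^2+4\ga nT_-\big(\ip{\Phi e_0}z+\eta_0\big)^2 ,
\end{equation}
evaluated at time $n^2t$. Put $\Xi=\Phi-E_\vp$. Then $\phi_x=\Xi e_x-\Xi_{xx}e_x$ and $\Phi e_0=\Xi e_0$. So $\sum_x\ip{n\phi_x}a^2\le C|a|^2$ and $|\Phi e_0|\le C/n$. We apply \eqref{m4} to the families $(e_x)$ and $(n\phi_x)$, and use \eqref{mz} and $|\eta|^2\le C/n$ for the other terms. This gives $\E\Lambda_n(t)\le C\fh^2t^{-3/4}$.
\end{proof}

\section{Proof of Theorem \ref{t:hl}}\label{s:hl}

\subsection{Bounded time intervals}
We apply Corollary \ref{c:dec} to a multiple of $\psi_j$, noting that $\|\psi_j\|_{C^3}\le Cj^3$. The function $T_n$ satisfies \eqref{dec} for $\vp=\psi_j$ without the last two terms. Subtracting and solving the resulting linear equation, we get
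\begin{equation}\label{ou}
Y_n(t,\psi_j)=Z_j(t)-\lambda_j\int_0^te^{-\lambda_j(t-s)}Z_j(s)\,\dd s,\qquad Z_j=(\cM_n+\sqrt n\,\cR_n)(\cdot,\psi_j).
\end{equation}
By \eqref{decb} and Doob's inequality,
\begin{equation}\label{modes}
\E\sup_{t\le t_*}Y_n(t,\psi_j)^2\le Cj^6\fh^2,\qquad\sup_{t\le t_*}|\E Y_n(t,\psi_j)|\le Cj^3\fh\,n^{-1/2}.
\end{equation}
Summing over $j$ proves \eqref{rate} for $t\le t_*$.

Suppose that $\xi_n(0)\to T_0$ and $t_n\to t>0$. We claim that
\begin{equation}\label{lln}
\E\Big|\xi_n(t_n,\vp)-\int_0^1\vp(u)T(t,u)\,\dd u\Big|\to0\qquad\text{for all }\vp\in C[0,1].
\end{equation}
For $\vp$ in the span of the $\psi_j$ this follows from \eqref{modes}. The span is dense in $L^1(0,1)$, and \eqref{mz} gives $\E\,\cE_x(z(n^2t_n))\le C\fh t_n^{-1/2}$ for all $x$. This proves \eqref{lln}, and hence (a).

In (b), $\E\fh$ is bounded and $T_n$ is an affine function of $\xi_n(0)$. We average the second bound in \eqref{modes} over the initial law and use the same density argument.

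\subsection{Uniformity in time}
There exist $t_0$ and $n_0$ such that
\begin{equation}\label{contr}
\E|U_{n^2t}z|^2\le\tfrac1{16}|z|^2\qquad\text{for all }z\in\cV,\ t\ge t_0,\ n\ge n_0 .
\end{equation}
Indeed, choose $t_0$ so that $\sup_{u,v}P_{t_0}(u,v)<\frac1{16}$. If \eqref{contr} failed at $t_0$ for infinitely many $n$, we could normalize the offending vectors by $|z_n|^2=2n$ and extract a subsequence with $\pi_n(z_n)$ convergent to a probability measure. This contradicts \eqref{lln} with $T_-=0$, $\cF=0$ and $\vp=1$. For $t>t_0$ we use that $|U_sz|$ is nonincreasing.

It follows that $\E|U_{n^2t_0}z|^4\le\frac1{16}|z|^4$. By the Markov property and \eqref{src},
\[
\big\|\,|z(n^2(t+t_0))|\,\big\|_4\le\tfrac12\big\|\,|z(n^2t)|\,\big\|_4+C\sqrt n ,
\]
so $\sup_{t\ge0}\|\fh_n(t)\|_2\le C\fh$. Now $Y_n(t+t_0)=P_{t_0}Y_n(t)+Y_n'(t_0)$, where $Y_n'$ is the field of the process restarted at time $n^2t$. We have $\|P_{t_0}\nu\|_\sH\le e^{-\lambda_1t_0}\|\nu\|_\sH$, and $Y_n'(t_0)$ conditionally satisfies \eqref{modes} with $\fh_n(t)$ in place of $\fh$. Summing a geometric series proves (c).\qed

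\section{Local equilibrium}\label{s:le}

We first treat the propagator. The idea is that a random block rotation can be inserted at an intermediate time at little cost.

\begin{lemma}\label{l:le}
Suppose that $\pi_n(z_n)\to\nu$ and $\rho_n(w_n)\to\rho$. For $t>0$ and $m\ge1$,
\[
\E\ip{w_n}{U_{n^2t}z_n}^m\to\fg_m(\bar v),\qquad\bar v=\iint P_t(u,v)\,\rho(\dd u)\nu(\dd v).
\]
Moreover, $|U_{n^2t}^Tw_n|^2\to\int P_t1\,\dd\rho$ in probability.
\end{lemma}

\begin{proof}
Constants here may depend on $t$ and on the two sequences. By \eqref{rev} and \eqref{lln}, applied to the initial data $\sqrt{2n}\,\Theta w_n$ with $T_-=0$ and $\cF=0$,
\begin{equation}\label{back}
\rho_n(U_{n^2s_n}^Tw_n)\to P_s\rho\quad\text{in probability, whenever }s_n\to s>0 .
\end{equation}
This gives the second claim.

Cut $[0,1]$ into $L$ equal intervals, and partition the sites accordingly. Put
\[
f_s=\bP_{n^2s}z_n\tm,\qquad g_s=\bP^T_{n^2(t-s)}w_n\tm .
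\]
For $s\in[t/3,2t/3]$, \eqref{nash} gives $|f_s|\le Cn^{m/4}$ and $|g_s|\le Cn^{-m/4}$. By Proposition \ref{p:poin} applied to $f_{t/3}$, there is $s_n$ in this interval with $|(1-\bQ)f_{s_n}|\le Cn^{m/4}/L$. Hence
\[
\E\ip{w_n}{U_{n^2t}z_n}^m=\ip{g_{s_n}}{f_{s_n}}=\E\ip{w'{}\tm}{\bQ z'{}\tm}+O(1/L),
\]
where $z'=U_{n^2s_n}z_n$ and $w'=U^T_{n^2t,n^2s_n}w_n$ are independent.

Pass to a subsequence along which $s_n\to s$. The measures $P_s\nu$ and $P_{t-s}\rho$ have densities. So \eqref{lln}, \eqref{back} and \eqref{comp} give, in probability,
\[
\sum_I\frac{|w_I'|^2|z_I'|^2}{d_I}\to v_L:=L\sum_{i=1}^L\int_{(i-1)/L}^{i/L}P_{t-s}\rho\,\dd u\int_{(i-1)/L}^{i/L}P_s\nu\,\dd u .
\]
The left side is bounded by $CL$. By \eqref{haar}, $\E\ip{w'{}\tm}{\bQ z'{}\tm}\to\fg_m(v_L)$. The two densities are Lipschitz uniformly in $s\in[t/3,2t/3]$, so $v_L=\bar v+O(1/L)$ by the semigroup property. Let $L\to\infty$.
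\end{proof}

Write $\E_s$ for the conditional expectation given the process up to time $n^2s$. The next statement implies Theorem \ref{t:le}, by taking $s=0$ and using the method of moments.

\begin{proposition}\label{p:le}
Suppose that $\xi_n(0)\to T_0$, $\rho_n(w_n)\to\rho$ and $t_n\to t>s\ge0$. Then, for every $m\ge1$,
\[
\E_s\ip{w_n}{z(n^2t_n)}^m\to\fg_m\Big(\int T(t,u)\rho(\dd u)\Big)\quad\text{in }L^2 .
\]
\end{proposition}

\begin{proof}
Fix $0<\delta<t-s$ and restart the process at time $n^2(t_n-\delta)$, from the configuration $z'$. By \eqref{lln}, $\pi_n(z')\to T(t-\delta)$ in probability. Write $\ip{w_n}{z(n^2t_n)}=X+X^{\rm f}$, where $X^{\rm f}$ is the contribution of the force in \eqref{split}. By \eqref{thvar}, the conditional law of $X$ is that of
\[
\ip{w_n}{U_{n^2\delta}z'}+\big(T_-(|w_n|^2-|U_{n^2\delta}^Tw_n|^2)\big)^{1/2}G ,
\]
with $z'$ frozen and $G$ an independent standard Gaussian variable. By Lemma \ref{l:le}, $\E_{t_n-\delta}X^m\to\fg_m(v_\delta)$ in probability, where
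\[
v_\delta=\int\big(P_\delta T(t-\delta)+T_-(1-P_\delta1)\big)\dd\rho=\int\Big(T(t)-\frac W\kappa({\rm id}-P_\delta\,{\rm id})\Big)\dd\rho .
\]
By \eqref{mf} and \eqref{mz}, all moments of $X$ and $X^{\rm f}$ are bounded uniformly in $n$ and $\delta$. So the convergence holds in $L^2$, and
\[
\|(X+X^{\rm f})^m-X^m\|_2\le C\|X^{\rm f}\|_4\le C(\delta^{1/4}+n^{-1/2}).
\]
Apply $\E_s$, let $n\to\infty$, and then let $\delta\to0$. The function ${\rm id}(u)=u$ has coefficients $O(j^{-2})$ in the basis $(\psi_j)$, so $P_\delta\,{\rm id}\to{\rm id}$ uniformly.
\end{proof}

\section{Fluctuations}\label{s:fl}

\subsection{Proof of Theorem \ref{t:fl}}
Fix $\vp$ as in \eqref{test}, and $\varepsilon>0$. Constants in this proof may depend on $\varepsilon$ and on $\sup_n\fh$. For $\varepsilon\le t\le t_*$, \eqref{mz} gives $\|\ip w{z(n^2t)}\|_m\le C|w|$. By \eqref{fd}, \eqref{eta} and the decay of $\zeta_x$,
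\[
|\phi_x|+|c_x|\le\frac Cn,\qquad\sum_{x\ge1}|\phi_x-c_x|\le\frac C{\sqrt n},\qquad\sum_x|\eta_x|\le\frac C{\sqrt n},\qquad|\eta_0|\le\frac C{n^{3/2}} .
\]
Therefore \eqref{qv} is bounded in $L^2$ and, up to $O(n^{-1/2})$ in $L^2$,
\begin{equation}\label{qv2}
\Lambda_n(t)=\frac{4\ga}n\sum_{x\ge1}p_x^2\ip{nc_x}z^2+4\ga\vp(1)^2\sum_{x\ge1}\zeta_x(n^2t)^2p_x^2 .
\end{equation}

Let $x/n\to u\in(0,1)$. The vector $nc_x$ is orthogonal to $e_x$ and exponentially localized around $x$. By Lemma \ref{l:loc} and \eqref{kappa},
\[
|nc_x|^2\to\frac{\vp'(u)^2}{4\ga^2}\sum_{a\in\Z}a^2\hat\om_a^2=\frac{\kappa\vp'(u)^2}{2\ga}.
\]
Proposition \ref{p:le} and the identity $12a^2b^2=(a+b)^4+(a-b)^4-2a^4-2b^4$ then show that, for $s<t$,
\[
\E_s\big[p_x^2\ip{nc_x}z^2\big]\to\frac\kappa{2\ga}T(t,u)^2\vp'(u)^2\quad\text{in }L^2 .
\]
Likewise $\E_s\,p_{n-i}^2\to T(t,1)$ for each fixed $i$. By dominated convergence in \eqref{qv2}, $\E_s[\Lambda_n(t)-\bar\Lambda_n(t)]\to0$ in $L^2$, where
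\[
\bar\Lambda_n(t)=2\kappa\int_0^1T(t,u)^2\vp'(u)^2\dd u+4\ga\vp(1)^2T(t,1)\sum_x\zeta_x(n^2t)^2 .
\]
Expanding the square and conditioning on the earlier time, we conclude that $\int_\varepsilon^t(\Lambda_n-\bar\Lambda_n)\dd s\to0$ in $L^2$. By \eqref{work}, the rapidly oscillating factor $2\ga\sum_x\zeta_x^2$ averages to $W$. The interval $[0,\varepsilon]$ contributes $O(\varepsilon^{1/4})$ in mean, by \eqref{decb}. Thus the predictable quadratic variation of $\cM_n(\cdot,\vp)$ converges in probability to \eqref{cov}.

The sum of the fourth powers of the jumps of $\cM_n$ in $[\varepsilon,t_*]$ has mean at most $C\sup_s\sum_x(|\phi_x|^4+\eta_x(s)^4)\le Cn^{-2}$. The sum of the squares of the jumps in $[0,\varepsilon]$ has mean $O(\varepsilon^{1/4})$. Hence the largest jump tends to zero in $L^2$.

We now use the martingale central limit theorem \cite[Theorem 7.1.4]{EK}. It states that square integrable vector martingales started at zero converge in law to a continuous Gaussian martingale, if their largest jump vanishes in $L^2$ and their predictable covariations are continuous and converge in probability to a continuous deterministic limit. By polarization it applies to $(\cM_n(\cdot,\psi_j))_{j\le k}$. By \eqref{ou} and \eqref{decb}, $(Y_n(\cdot,\psi_j))_{j\le k}$ converges in law to $(Y(\cdot,\psi_j))_{j\le k}$. These processes are continuous, since flips do not change the $\cE_x$. Finally, \eqref{modes} gives
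\[
\E\sup_{t\le t_*}\sum_{j>k}j^{-8}Y_n(t,\psi_j)^2\le C/k ,
\]
which proves convergence in $C([0,t_*],\sH)$.\qed

\subsection{Proof of Theorem \ref{t:st}}
For $t\ge t_0$ let $t_n=\theta n^{-2}\lceil n^2t/\theta\rceil$. Two solutions driven by the same noise differ by $U_s$ applied to their initial difference. By \eqref{contr}, the evolution over time $n^2t_n$ is thus a strict contraction in the quadratic Wasserstein distance. It is a power of the evolution over one period, so the latter has a unique fixed point with finite second moment.

Start the process from this law. By \eqref{contr} and \eqref{src}, $\E\fh\le C$. By stationarity and \eqref{mz}, $\E\,\cE_x\le C$. The field $y_n(s)=\sqrt n(\xi_n(s)-\Ts)$ satisfies
\begin{equation}\label{stat}
y_n(0)\overset{\rm law}=y_n(t_n)=P_{t_n}y_n(0)+Y_n(t_n).
\end{equation}
Taking $t=t_0$ and using \eqref{rate}, we get $\E\|y_n(0)\|_\sH\le C$. The density argument used for \eqref{lln} now gives \eqref{H} with $T_0=\Ts$. Theorem \ref{t:le} at the times $t_n$ gives local equilibrium.

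By Theorem \ref{t:fl}, $Y_n(t_n)$ converges in law to $Y(t)$. The other term in \eqref{stat} has mean norm at most $Ce^{-\lambda_1t}$. Hence $y_n(0)$ converges in law to the Gaussian limit of $Y(t)$ as $t\to\infty$. With $f=P_s\vp$, its variance is
\[
\int_0^\infty\Big(2\kappa\int_0^1\Ts^2(f')^2\dd u+2W\Ts(1)f(1)^2\Big)\dd s .
\]
Since $f(0)=f'(1)=0$ and $\Ts'=W/\kappa$, two integrations by parts give
\[
2\kappa\int_0^1\Ts^2(f')^2\dd u=-\frac\dd{\dd s}\int_0^1\Ts^2f^2\dd u-2W\Ts(1)f(1)^2+\frac{2W^2}\kappa\int_0^1f^2\dd u .
\]
The boundary terms cancel. As $2\kappa\int_0^\infty P_{2s}(u,v)\dd s=\min(u,v)$, we obtain \eqref{stcov}.\qed

\appendix

\section{The discrete laplacian}\label{a:lap}

Let $\mu(k)=\om_0^2+4\sin^2(k/2)$, and let $\hat g_a=\frac1{2\pi}\int_{-\pi}^\pi g(\mu(k))e^{iak}\dd k$.

\begin{lemma}\label{l:loc}
Let $g$ be analytic and bounded by $1$ in a complex neighborhood of $[\om_0^2,\om_0^2+4]$. With constants depending only on the neighborhood and on $\om_0$,
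\begin{gather*}
|g(K)_{xy}|+|\hat g_{x-y}|\le Ce^{-c|x-y|},\qquad|g(K)_{xy}-\hat g_{x-y}|\le Ce^{-c(|x-y|+\min(x,n-x))},\\
|g(K)_{nn}-\hat g_0-\hat g_1|\le Ce^{-cn}.
\end{gather*}
\end{lemma}

\begin{proof}
By analyticity, $|\hat g_a|\le Ce^{-c|a|}$. The matrix $K$ is the restriction of $\om_0^2-\Delta_\Z$ to sequences symmetric about $-\frac12$ and $n+\frac12$. Hence $g(K)_{xy}=\sum\hat g_{x-y'}$, summed over $y'\in\{y,-1-y\}+2(n+1)\Z$. Every image $y'\ne y$ satisfies $|x-y'|\ge|x-y|$ and $|x-y'|\ge\min(x,n-x)$.
\end{proof}

Let $\om(k)=\mu(k)^{1/2}$, with Fourier coefficients $\hat\om_a$. We have $\om'(k)^2=2\ga\,\sigma(\mu(k))$, where $\sigma(\mu)=(\mu-\om_0^2)(\om_0^2+4-\mu)/(8\ga\mu)$. Evaluating the integral below gives
\begin{equation}\label{kappa}
\hat\sigma_0=\frac1{2\ga}\sum_aa^2\hat\om_a^2=\frac1{4\pi\ga}\int_{-\pi}^\pi\frac{\sin^2k\,\dd k}{\om_0^2+2-2\cos k}=\kappa .
\end{equation}

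We write $\vp$ also for the diagonal matrix with entries $\vp_x$. Lemma \ref{l:loc} and the Schur test give $\|[\Omega,\vp]\|\le C\|\vp'\|_\infty/n$. Now $r\cdot\vp r=q\cdot\vp Kq+q\cdot[\Omega,\vp]r$. A summation by parts in $q\cdot\vp Kq$ then shows that
\begin{equation}\label{comp}
\Big|\frac12\ip z{E_\vp z}-\sum_x\vp_x\cE_x(z)\Big|\le\frac Cn\|\vp'\|_\infty|z|^2 .
\end{equation}

\section{The dynamics of the means}\label{a:mean}

The four blocks of $e^{tB}$ are functions of $K$, namely the entries of
\[
\exp\Big\{t\begin{pmatrix}0&\sqrt\mu\\-\sqrt\mu&-2\ga\end{pmatrix}\Big\}\quad\text{evaluated at }\mu=K .
\]
The eigenvalues $-\ga\pm\sqrt{\ga^2-\mu}$ have real part at most $-c$ in a complex neighborhood of $[\om_0^2,\om_0^2+4]$. By Lemma \ref{l:loc},
\begin{equation}\label{semi}
\|e^{tB}\|\le Ce^{-ct},\qquad|\ip a{e^{tB}b}|\le Ce^{-c(t+|x-y|)}\quad\text{for }a\in\{e_x,e_x'\},\ b\in\{e_y,e_y'\}.
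\end{equation}
Let $(g_t^r(\mu),g_t^p(\mu))$ be the second column of the exponential. It is the solution $(r,p)$ of a damped oscillator equation started at $(0,1)$. Integrating the derivatives of $r^2+p^2$ and of $rp+\ga r^2/\sqrt\mu$, we get
\begin{equation}\label{vir}
\int_0^\infty g_t^p(\mu)^2\dd t=\int_0^\infty g_t^r(\mu)^2\dd t=\frac1{4\ga}.
\end{equation}

Define the $\theta$-periodic function
\[
\zeta(s)=\int_0^\infty\cF\Big(\frac{s+s'}\theta\Big)e^{s'B^T}e_n\,\dd s',\qquad\zeta_x=\ip\zeta{e_x}.
\]
By \eqref{semi}, $|\zeta|\le C$ and $|\zeta_x|\le Ce^{-c(n-x)}$. We claim that
\begin{equation}\label{work}
\frac{2\ga}\theta\int_0^\theta\sum_x\zeta_x^2\,\dd s=\frac1\theta\int_0^\theta\cF(s/\theta)\zeta_n(s)\,\dd s=W+O(e^{-cn}).
\end{equation}
The first equality follows from $\frac12\frac\dd{\dd s}|\zeta|^2=2\ga\sum_x\zeta_x^2-\cF\zeta_n$. For the second, Lemma \ref{l:loc} gives
\[
\ip{e_n}{e^{tB^T}e_n}=\int_0^12\cos^2(\pi u/2)\,g_t^p(\mu(\pi u))\,\dd u+O(e^{-c(t+n)}).
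\]
Moreover, ${\rm Re}\int_0^\infty e^{-i\nu t}g_t^p(\mu)\dd t=2\ga\nu^2/\big((\mu-\nu^2)^2+4\ga^2\nu^2\big)$. By Parseval's identity the main term gives \eqref{W} when $\cF$ is a trigonometric polynomial. Both expressions are continuous quadratic forms in $\cF\in L^1$, so they agree in general.

\section{The evolution of the moments: proof of Proposition \ref{p:poin}}\label{a:nash}

For a matrix $X$ let $\bL(X)$ be the generator of $(e^{tX})\tm$. Then $\|\bL(X)\|\le m\|X\|$, and $\bL$ preserves commutators. The generator of $\bP_t$ is $\bL(A)-\bS$, where $\bL(A)$ is antisymmetric and
\[
\bS=\ga\sum_{x\ge1}(1-R_x\tm)+2\ga\bL(\Pi_0).
\]
On a basis tensor with $k_x$ factors equal to $e_x$, $\bS$ acts as multiplication by $2\ga(k_0+\#\{x\ge1:k_x\text{ odd}\})$. Hence
\begin{equation}\label{S}
\ga\sum_{x\ge0}(1-R_x\tm)\le\bS\le2\ga m .
\end{equation}

\subsection{The dissipation controls two families of reflections}
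For a unit vector $a$ let $R_a$ be the reflection along $a$. Fix a small $\tau=\tau(m,\om_0)\in(0,1)$, to be chosen below, and put
\[
v_x=e^{-\tau A}e_x=\big(-\sin(\tau\Omega)\delta_x,\ \cos(\tau\Omega)\delta_x\big).
\]
For a tensor $f$ define
\[
D_x^2=|(1-R_{e_x}\tm)f|^2+|(1-R_{v_x}\tm)f|^2,\qquad\mathcal D(f)=\sum_{x=0}^nD_x^2 .
\]
Since $R_{v_x}=e^{-\tau A}R_xe^{\tau A}$, \eqref{S} gives $\mathcal D(f)\le\frac2\ga\big(|\bS^{1/2}f|^2+|\bS^{1/2}e^{\tau\bL(A)}f|^2\big)$. Let $f_t=\bP_tf$. By Duhamel's formula and \eqref{S},
\[
|\bS^{1/2}e^{\tau\bL(A)}f_t|\le|\bS^{1/2}f_{t+\tau}|+2\ga m\int_0^\tau|\bS^{1/2}f_{t+s}|\,\dd s .
\]
As $\frac\dd{\dd t}|f_t|^2=-2|\bS^{1/2}f_t|^2$, we obtain $\int_0^\infty\mathcal D(f_t)\dd t\le C|f|^2$. It remains to show that, for symmetric $f$,
\begin{equation}\label{goal}
|(1-\bQ)f|^2\le C\ell^2\mathcal D(f).
\end{equation}

\subsection{Three inequalities for rotations}
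Let $(a\wedge b)z=\ip azb-\ip bza$ and $\sd(a,b)=|\bL(a\wedge b)f|$. This quantity is symmetric, and is a seminorm in each argument.

(i) Let $a,b$ be unit vectors at an angle $\alpha$, with $|e^{2ij\alpha}-1|\ge c$ for $1\le j\le m$. Then
\begin{equation}\label{i}
\sd(a,b)\le\frac mc\big(|(1-R_a\tm)f|+|(1-R_b\tm)f|\big).
\end{equation}
Indeed, $a\wedge b=X\sin\alpha$, where $X$ generates the rotations of the plane of $a$ and $b$, and $R_bR_a=e^{2\alpha X}$. The eigenvalues of $\bL(X)$ are of the form $ij$ with $j\in\Z$, $|j|\le m$. So $|\bL(X)f|\le\frac mc|(1-(R_bR_a)\tm)f|$.

(ii) For unit vectors $a,b,v$,
\begin{equation}\label{ii}
\sd(a,b)\le(m+1)\big(\sd(a,v)+\sd(v,b)\big).
\end{equation}
This follows from the identity $a\wedge b=\ip av\,v\wedge b+\ip vb\,a\wedge v-[a\wedge v,v\wedge b]$.

(iii) For orthonormal $b_1,\dots,b_k$,
\begin{equation}\label{iii}
\sd(b_1,b_k)\le2m\sum_{i<k}\sd(b_i,b_{i+1}).
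\end{equation}
To see this, let $O_i=\exp(\frac\pi2b_i\wedge b_{i+1})$ and $O=O_{k-1}\cdots O_2$. Then $Ob_1=b_1$ and $Ob_2=b_k$, so $b_1\wedge b_k=O(b_1\wedge b_2)O^{-1}$. Hence $\sd(b_1,b_k)\le\sd(b_1,b_2)+m|(O\tm-1)f|$. The last norm is at most $\sum_i|(O_i\tm-1)f|\le\frac\pi2\sum_{i\ge2}\sd(b_i,b_{i+1})$.

\subsection{Rotations between neighboring coordinates}
Uniformly in $n$ and $x$,
\[
\ip{e_x}{v_x}=1-\tfrac12\tau^2K_{xx}+O(\tau^4),\qquad\ip{e_{x+1}}{v_x}=\tfrac12\tau^2+O(\tau^4).
\]
Thus the first angle is comparable to $\tau$, and the second differs from $\pi/2$ by a quantity comparable to $\tau^2$. We fix $\tau$ so small that \eqref{i} applies to both pairs, with $c$ independent of $n$ and $x$, and that $\tau\sqrt{\om_0^2+4}<1$. By \eqref{i} and \eqref{ii},
\[
\sd(e_x,v_x)\le CD_x,\qquad\sd(e_x,e_{x+1})\le C(D_x+D_{x+1}).
\]
By \eqref{iii} and \eqref{ii}, $\sd(e_x,e_y)+\sd(e_x,v_y)\le C\sum D_i$, where $i$ runs from $x$ to $y$ inclusive. Next,
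\[
e_x'=\sum_y\cot(\tau\Omega)_{yx}\,e_y-\sum_y\big(\sin(\tau\Omega)^{-1}\big)_{yx}\,v_y .
\]
Since $\om_0>0$, Lemma \ref{l:loc} applies to both matrices. Therefore $\sd(e_x,e_x')\le C\sum_ie^{-c|x-i|}D_i$. List the basis $e_0,e_0',e_1,e_1',\dots$ as $b_1,b_2,\dots$. Using \eqref{ii} for the pairs $(e_x',e_{x+1})$, and Young's inequality, we conclude that
\begin{equation}\label{nn}
\sum_i\sd(b_i,b_{i+1})^2\le C\mathcal D(f).
\end{equation}

\subsection{Blocks}
Let $\bQ_I$ be the average over the rotations of $\cV_I$ alone. Identify a symmetric tensor $f$ with the polynomial $z\mapsto\ip f{z\tm}$. Then the symmetric operator $-\sum\bL(b_i\wedge b_j)^2$, summed over $i<j$ with $b_i,b_j\in\cV_I$, is the nonnegative spherical laplacian in the variable $z_I$. Its eigenvalues are $k(k+d_I-2)$, $k=0,1,\dots$, and its kernel is the range of $\bQ_I$. Together with \eqref{iii} and Cauchy--Schwarz, this gives
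\[
(d_I-1)\,|(1-\bQ_I)f|^2\le\sum_{i<j}\sd(b_i,b_j)^2\le Cd_I^3\sum_i\sd(b_i,b_{i+1})^2,
\]
where all vectors lie in $\cV_I$. The $\bQ_I$ are commuting orthogonal projections with product $\bQ$, so $|(1-\bQ)f|^2\le\sum_I|(1-\bQ_I)f|^2$. Now \eqref{nn} implies \eqref{goal}.\qed

\section{Proof of Proposition \ref{p:fd}}\label{a:fd}

\subsection{The first order corrector}
Let $\Gamma=\frac1{2\ga}[\vp,\Omega]$. It is antisymmetric and $\|\Gamma\|\le C/n$. Since $\vp_0=0$, a computation from \eqref{L} gives
\[
\Phi^0:=\begin{pmatrix}\vp&\Gamma\\-\Gamma&\vp\end{pmatrix},\qquad\cL\Phi^0=\begin{pmatrix}S&0\\0&S\end{pmatrix},\qquad S=[\Omega,\Gamma].
\]
Note that $\Phi^0e_x=\vp_xe_x+c_x$ and
\[
S_{xy}=-\frac1{2\ga}\sum_v\Omega_{xv}\Omega_{vy}(\vp_x+\vp_y-2\vp_v).
\]
With $a=x-v$ and $b=v-y$, Taylor's formula gives
\[
\vp_x+\vp_y-2\vp_v=\frac{\vp_x'}n(a-b)+\frac{\vp_x''}{2n^2}(2ab+b^2-a^2)+O\Big(\frac{(|a|+|b|)^3}{n^3}\Big).
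\]
Using Lemma \ref{l:loc}, we replace $\Omega_{xv}\Omega_{vy}$ by $\hat\om_a\hat\om_b$ and extend the sum to $v\in\Z$. The terms antisymmetric in $(a,b)$ cancel, and $-\frac1{2\ga}\sum_{a+b=x-y}ab\,\hat\om_a\hat\om_b=\hat\sigma_{x-y}$. Since $|\vp_x'|\le(n-x)/n$, we obtain
\begin{equation}\label{Sexp}
S_{xy}=\frac{\vp_x''}{n^2}\sigma(K)_{xy}+O\big(\epsilon_xe^{-c|x-y|}\big),\qquad\epsilon_x=\frac1{n^3}+\frac{e^{-cx}}n+\frac{e^{-c(n-x)}}{n^2}.
\end{equation}

\subsection{The second order corrector}
Put $\Psi=\cL\Phi^0-\kappa n^{-2}E_{\vp''}$. By \eqref{Sexp}, its Hilbert--Schmidt norm is at most $C/n$. Define
\[
\cI(\Psi)=\int_0^\infty e^{tB^T}\Psi e^{tB}\,\dd t,\qquad\beta_y=\cI(\Psi)_{yy}.
\]
By \eqref{semi}, the Hilbert--Schmidt norm of $\cI(\Psi)$ is also at most $C/n$. From \eqref{L},
\begin{equation}\label{LI}
\cL\,\cI(\Psi)=-\Psi+4\ga\sum_{y\ge1}\beta_y\Pi_y .
\end{equation}
We have
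\[
\beta_y=\sum_{\iota\in\{r,p\}}\int_0^\infty\Big(g_t^\iota(K)\big(S-\kappa n^{-2}\vp''\big)g_t^\iota(K)\Big)_{yy}\dd t .
\]
Insert \eqref{Sexp} and replace $\vp_x''$ by $\vp_y''$. By \eqref{semi} the error is $O(\epsilon_y)$, with a smaller $c$. Functions of $K$ commute, so \eqref{vir}, Lemma \ref{l:loc} and \eqref{kappa} give
\[
\beta_y=\frac{\vp_y''}{2\ga n^2}\big(\sigma(K)_{yy}-\kappa\big)+O(\epsilon_y)=O(\epsilon_y).
\]
In particular,
\begin{equation}\label{beta}
\sum_{y\ge1}y|\beta_y|\le C/n .
\end{equation}

\subsection{The boundary corrector}
Let $M_{xy}=4\ga\int_0^\infty\big(g_t^p(K)_{xy}\big)^2\dd t$. This matrix is symmetric, and it is stochastic by \eqref{vir}. Since $g_t^p(K)_{x,x+1}=t^2/2+O(t^3)$ uniformly, we have $M_{x,x+1}\ge c$.

Let $G(x,y)$ be the Green function of the Markov chain with matrix $M$ killed at $0$. For $y\ge1$ put $f=G(\cdot,y)$, so that $f_0=0$. The maximum principle gives $0\le f_x\le f_y$. Moreover,
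\[
f_y=f\cdot(1-M)f\ge c\sum_{x<y}(f_{x+1}-f_x)^2\ge cf_y^2/y .
\]
Thus $G(x,y)\le Cy$. By \eqref{beta}, the function $\chi_x=\sum_{y\ge1}G(x,y)\beta_y$ satisfies $\|\chi\|_\infty\le C/n$. It vanishes at $0$, and $(1-M)\chi=\beta$ on $\{1,\dots,n\}$.

Set $\Phi^\chi=4\ga\,\cI(\sum_y\chi_y\Pi_y)$. Since $4\ga\,\cI(\Pi)=1$, we have $\|\Phi^\chi\|\le\|\chi\|_\infty$. Also $\Phi^\chi_{yy}=(M\chi)_y$, so
\begin{equation}\label{Lchi}
\cL\Phi^\chi=4\ga\sum_{y\ge1}(M\chi-\chi)_y\Pi_y=-4\ga\sum_{y\ge1}\beta_y\Pi_y .
\end{equation}

Finally, let $\Phi=\Phi^0+\cI(\Psi)+\Phi^\chi$. By \eqref{LI} and \eqref{Lchi}, $\cL\Phi=\kappa n^{-2}E_{\vp''}$. The norm bounds above give $\|\Phi-E_\vp\|\le C/n$. For the last estimate in \eqref{fd}, the contribution of $\cI(\Psi)$ is bounded by its squared Hilbert--Schmidt norm. For $\Phi^\chi$, we multiply \eqref{L} by $\Phi^\chi$ and take the trace:
\[
\sum_{x\ge1}|\Phi^\chi e_x-\Phi^\chi_{xx}e_x|^2\le-\frac1{4\ga}\tr(\Phi^\chi\cL\Phi^\chi)=\sum_{y\ge1}\beta_y(M\chi)_y\le\frac C{n^2}.
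\]
This completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{App} D. Applebaum, \emph{L\'evy processes and stochastic calculus}, 2nd ed., Cambridge University Press, 2009.

\bibitem{Ber} C. Bernardin, \emph{Hydrodynamics for a system of harmonic oscillators perturbed by a conservative noise}, Stochastic Process. Appl. 117 (2007).

\bibitem{BKLL} C. Bernardin, V. Kannan, J. L. Lebowitz, J. Lukkarinen, \emph{Harmonic systems with bulk noises}, J. Stat. Phys. 146 (2012), 800--831.

\bibitem{BO} C. Bernardin, S. Olla, \emph{Fourier's law for a microscopic model of heat conduction}, J. Stat. Phys. 121 (2005).

\bibitem{BLL} F. Bonetto, J. L. Lebowitz, J. Lukkarinen, \emph{Fourier's law for a harmonic crystal with self-consistent stochastic reservoirs}, J. Stat. Phys. 116 (2004).

\bibitem{BDMMS} E. Bouin, J. Dolbeault, S. Mischler, C. Mouhot, C. Schmeiser, \emph{Hypocoercivity without confinement}, arXiv:1708.06180.

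\bibitem{EK} S. N. Ethier, T. G. Kurtz, \emph{Markov processes: characterization and convergence}, Wiley, 1986.

\bibitem{GKR} C. Giardin\`a, J. Kurchan, F. Redig, \emph{Duality and exact correlations for a model of heat conduction}, J. Math. Phys. 48 (2007).

\bibitem{KL} C. Kipnis, C. Landim, \emph{Scaling limits of interacting particle systems}, Springer, 1999.

\bibitem{KLO1} T. Komorowski, J. L. Lebowitz, S. Olla, \emph{Heat flow in a periodically forced, thermostatted chain}, arXiv:2205.03839.

\bibitem{KLO2} T. Komorowski, J. L. Lebowitz, S. Olla, \emph{Heat flow in a periodically forced, thermostatted chain II}, arXiv:2209.12923.

\bibitem{KOS} T. Komorowski, S. Olla, M. Simon, \emph{The hydrodynamic limit for the energy transport in a stochastically perturbed harmonic chain of oscillators}, arXiv:2609.11229.

\bibitem{Luk} J. Lukkarinen, \emph{Thermalization in harmonic particle chains with velocity flips}, arXiv:1308.4901.

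\bibitem{Nash} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. 80 (1958), 931--954.

\bibitem{Sim} M. Simon, \emph{Hydrodynamic limit for the velocity flip model}, arXiv:1206.2227.

\end{thebibliography}

\end{document}
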